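\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ird}{\int_{\R^2}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\a}{\alpha}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Ground states of the 2-dimensional Schr\"odinger-Poisson system]{Sign and symmetry of the ground states of the 2-dimensional Schr\"odinger-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J50, 35Q40, 35B06}
\keywords{Schr\"odinger-Poisson system; logarithmic kernel; ground states; symmetry breaking}

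\begin{document}

\begin{abstract}
Du and Weth proved that the ground states of the planar Schr\"odinger-Poisson system with a power nonlinearity of exponent $p\ge3$ have constant sign and lie at the mountain pass level. We treat the range $2<p<3$, which had remained open, and find that the answer depends on the coupling constant $q$.

For $q\ge(p-2)^2$, and in particular for the system of Du and Weth, both properties hold and the ground states are radial.

For small $q$ all of this fails: the ground state energy is negative, and every ground state is nonradial and changes sign.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the set of least energy solutions of the Schr\"odinger-Poisson system
\begin{equation}\label{P}\tag{$\mathcal P$}
\left\{
\begin{array}{l}
-\Delta u+u+q\phi u=|u|^{p-2}u\quad\hbox{in }\R^2,\\
\Delta\phi=u^2\quad\hbox{in }\R^2,
\end{array}
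\right.
\end{equation}
where $q>0$, $p>2$ and $\phi=\phi_u:=\frac1{2\pi}\log|\cdot|\ast u^2$.

Solutions of \eqref{P} are standing waves of a nonlinear Schr\"odinger field attracted by the Newtonian potential of its own density, and $q$ measures the intensity of the attraction. In three dimensions both signs of the interaction have a long history: see \cite{Lieb} for the attractive one and \cite{BF,Ruiz} for the repulsive one.

In the plane the kernel is unbounded and changes sign, and a variational theory came later. Stubbe \cite{Stubbe} introduced the space $X$ of those $u\in H^1(\R^2)$ for which $\log(1+|x|)u^2$ is integrable. On $X$, problem \eqref{P} is the Euler-Lagrange equation of
\[
I_q(u)=\frac12\ird(|\nabla u|^2+u^2)\,dx+\frac q4\ird\phi_uu^2\,dx-\frac1p\ird|u|^p\,dx.
\]
A \emph{ground state} is a nontrivial solution whose energy equals
\[
c_g=\inf\{I_q(u);\ u\in X\setminus\{0\},\ I_q'(u)=0\}.
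\]
Cingolani and Weth \cite{CW} found ground states of constant sign for $p\ge4$, and showed that positive solutions are radial. Solutions with prescribed $L^2$ norm, for which the frequency is an unknown, were studied in \cite{CJ}.

The exponents below $4$ were reached by Du and Weth \cite{DW}. Set $u_s=s\,u(\sqrt s\,\cdot)$ for $s>0$, let $\cM$ be the set of those $u\ne0$ such that $s\mapsto I_q(u_s)$ is stationary at $s=1$, and let
\[
c_\cM=\inf_{\cM}I_q,\qquad c_{mm}=\inf_{u\ne0}\sup_{s>0}I_q(u_s),\qquad c_{mp}=\inf_{\gamma\in\Gamma}\max_{[0,1]}I_q\circ\gamma,
\]
where $\Gamma=\{\gamma\in C([0,1],X);\ \gamma(0)=0,\ I_q(\gamma(1))<0\}$. Their result reads as follows.

\begin{theorem}[\cite{DW}]\label{th:DW}
For every $p>2$, problem \eqref{P} has a ground state and a solution at the level $c_{mp}>0$. If $p\ge3$, then $c_g=c_\cM=c_{mm}=c_{mp}$ and no ground state changes sign.
\end{theorem}

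The constants are normalized in \cite{DW}: the system there corresponds to $q=1$, or to $q=2\pi$ if the factor $\frac1{2\pi}$ is omitted from the kernel. The value of $q$ plays no role in that paper. We shall not use Theorem \ref{th:DW} in our proofs.

The second part of Theorem \ref{th:DW} rests on the fact that $s\mapsto I_q(u_s)$ has a single critical point, which is automatic only for $p\ge3$. For $2<p<3$, the sign of the ground states and the equality $c_g=c_{mp}$ were left open. The restriction $p\ge3$ persists in the later extensions \cite{DX1,DX2}, and to our knowledge it was not even known whether $c_g>0$. One would expect affirmative answers, since the interaction is attractive and since the answers are affirmative for $q=0$.

Our purpose is to show that, for every $2<p<3$, the answers depend on $q$.

\vskip 0.2cm
In Theorem \ref{th:strong} we prove that, for $q\ge(p-2)^2$,
\[
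c_g=c_\cM=c_{mm}=c_{mp}>0,
\]
and that every ground state has constant sign and is radial about some point. Since $(p-2)^2<1$, this settles the question for the system of Du and Weth, in either normalization.

\vskip 0.2cm
In Theorem \ref{th:weak} we prove that, for small $q$,
\[
c_g\le-c\,q^{-\frac{p+2}{10-3p}},\qquad\hbox{whereas}\qquad I_q(u)\ge-C\,q^{-\frac p{4-p}}\quad\hbox{for every radial solution }u.
\]
The first exponent exceeds the second one. Hence $c_g<0<c_{mp}$, and \emph{every ground state is nonradial and changes sign}. So the exponent $3$ is optimal if Theorem \ref{th:DW} is to hold for all couplings.

\vskip 0.2cm
Our strategy comes from the paper of Azzollini and Pimenta \cite{AP}, which concerns a different planar system, with a repulsive interaction and a confining potential. They use the H\"older and Young inequalities to play the logarithmic term against the local ones, so that the size of $q$ decides which prevails. In one regime this gives a nonexistence result. In the other, following Ruiz \cite{Ruiz}, they obtain a minimum at a negative level in a space of symmetric functions, by studying the largest radius at which $|u|$ exceeds a threshold.

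We use a balance of the same kind in two ways. For strong coupling it excludes the points of $\cM$ that are not strict maxima along the scaling. For weak coupling it produces a negative local minimum in a symmetric space. The largest radius serves here to estimate radial solutions. The new observation is that an attractive logarithmic term can take the place of the Coulomb repulsion in the geometry found by Ruiz. Indeed, a function which is odd with respect to many lines must spread its mass over a large region, and then its logarithmic energy is positive (Lemma \ref{le:key}). Spaces of this type were used in \cite{CW,DW,AP} to find sign-changing solutions at positive levels.

\vskip 0.2cm
Section \ref{sec2} contains the functional setting, the basic estimates and a compactness lemma. Section \ref{sec3} deals with strong coupling, and Section \ref{sec4} with weak coupling.

\section{Functional setting and some preliminary estimates}\label{sec2}

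From now on $2<p<3$, and we write
\[
\a=p-2\in(0,1).
\]
Unless otherwise stated, $c$ and $C$ are positive constants depending only on $p$. For $u\in X$ we set
\[
K=\|\nabla u\|_2^2,\qquad M=\|u\|_2^2,\qquad P=\|u\|_p^p,\qquad N=\frac q{8\pi}M^2,
\]
and we display the argument only when it is needed. The norm of $X$ is given by $\|u\|^2=K+M+\ird\log(1+|x|)u^2\,dx$. We split $V_0(u)=\ird\phi_uu^2\,dx$ as $V_1-V_2$, where
\begin{align*}
V_1(u)&=\frac1{2\pi}\ird\ird\log(1+|x-y|)\,u^2(x)u^2(y)\,dx\,dy,\\
V_2(u)&=\frac1{2\pi}\ird\ird\log\Big(1+\frac1{|x-y|}\Big)u^2(x)u^2(y)\,dx\,dy.
\end{align*}

We take the following facts from \cite[Section 2]{CW}. The space $X$ is compactly embedded in $L^r(\R^2)$ for $2\le r<\infty$. The functional $V_0$ is $C^1$ on $X$, $V_1$ is weakly lower semicontinuous, and $V_2$ is continuous on $L^{8/3}(\R^2)$ with $V_2(u)\le C\|u\|_{8/3}^4$. Thus $I_q$ is $C^1$ and weakly lower semicontinuous on $X$. By a solution of \eqref{P} we mean a critical point of $I_q$.

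Since $\big|\log|x-y|-\log(1+|x|)\big|\le\log(1+|y|)+|x-y|^{-1}$, we have
\begin{equation}\label{eq:phi}
\Big|\phi_u(x)-\frac M{2\pi}\log(1+|x|)\Big|\le C\|u\|^2\qquad\hbox{for all }x\in\R^2.
\end{equation}
In particular $\phi_u\to+\infty$ at infinity if $u\neq0$. By elliptic regularity and comparison, every solution is $C^2$ and decays exponentially together with its first and second derivatives. By the strong maximum principle, a nonnegative nontrivial solution is positive. We shall use the following case of the moving plane theorem in \cite[Section 6]{CW}:
\begin{equation}\label{eq:CW}
\hbox{\it every positive solution of \eqref{P} is radial about some point.}
\end{equation}

If $u$ is a solution, differentiating $I_q(tu)$ and $I_q(u(\cdot/t))$ at $t=1$ gives the Nehari and Pohozaev identities
\begin{equation}\label{eq:NP}
K+M+qV_0=P,\qquad M+qV_0+N=\frac2pP.
\end{equation}
For any $u\in X$ we have
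\begin{equation}\label{eq:fiber}
I_q(u_s)=\frac{s^2}2K+\frac s2M+\frac{s^2}4qV_0-\frac N2s^2\log s-\frac{s^{1+\a}}pP.
\end{equation}
Hence $2s\frac d{ds}I_q(u_s)=J(u_s)$ and $\cM=\{u\ne0;\ J(u)=0\}$, where
\[
J(u)=2K+M+qV_0-N-\frac{2(1+\a)}pP.
\]
By \eqref{eq:NP}, all nontrivial solutions belong to $\cM$. Moreover
\begin{equation}\label{eq:energy}
I_q=I_q-\frac14J=\frac{M+N}4-\frac{1-\a}{2p}P\qquad\hbox{on }\cM.
\end{equation}
The map $s\mapsto u_s$, extended by $u_0=0$, is continuous from $[0,\infty)$ to $X$.

The next two inequalities are known. For the second one see also \cite{DFJ}.

\begin{lemma}\label{le:basic}
For every $u\in X\setminus\{0\}$,
\[
P\le M\Big(\frac K\pi\Big)^{\a/2}\qquad\hbox{and}\qquad V_0\ge\frac{M^2}{4\pi}\log\frac MK\ge-\frac{MK}{4\pi}.
\]
\end{lemma}

\begin{proof}
The Sobolev inequality $\|f\|_2\le(4\pi)^{-1/2}\|\nabla f\|_1$ with $f=u^2$ yields
\begin{equation}\label{eq:L4}
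\|u\|_4^4\le MK/\pi,
\end{equation}
and the first claim follows from $P\le M^{1-\a/2}\|u\|_4^{2\a}$.

Now let $f=u^2/M$. The logarithmic Hardy-Littlewood-Sobolev inequality \cite{Beckner,CL} and the logarithmic Sobolev inequality \cite{Weissler} state that
\begin{gather*}
\ird f\log f\,dx+2\ird\ird\log|x-y|f(x)f(y)\,dx\,dy\ge-1-\log\pi,\\
\ird f\log f\,dx\le\log\frac K{\pi eM}.
\end{gather*}
Subtracting them we obtain the second claim.
\end{proof}

It follows that, for each $q>0$,
\begin{equation}\label{eq:small}
I_q(u)\ge\tfrac14(K+M)\quad\hbox{and}\quad J(u)\ge\tfrac14(K+M)\qquad\hbox{if $K+M$ is small enough.}
\end{equation}
In particular $c_{mp}>0$.

Both inequalities of Lemma \ref{le:basic} improve under symmetry. For an integer $k\ge1$ define, in polar coordinates,
\[
\tilde X_k=\{u\in X;\ u(r,-\theta)=-u(r,\theta),\ u(r,\theta+\pi/k)=-u(r,\theta)\}.
\]
This is the fixed space of a finite group of isometries of $X$ preserving $I_q$. By the principle of symmetric criticality \cite{Palais}, critical points of $I_q$ on $\tilde X_k$ are solutions. The following is our main estimate.

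\begin{lemma}\label{le:key}
For every $k\ge1$ and $u\in\tilde X_k\setminus\{0\}$,
\begin{equation}\label{eq:sym}
P\le M\Big(\frac Kk\Big)^{\a/2}\qquad\hbox{and}\qquad V_0\ge\frac{M^2}{4\pi}\log\frac{k^2M}{e^4K}.
\end{equation}
Consequently, with $C_1=e^{10}/(32\pi)$,
\begin{equation}\label{eq:key}
I_q(u)\ge\frac12(K+M)-\frac{C_1q}{k^4}K^2-\frac\pi{qk^\a}K^\a .
\end{equation}
\end{lemma}

\begin{proof}
The function $u$ has zero trace on the rays $\theta=j\pi/k$, and $|u|$ is invariant under the rotation by $\pi/k$. Applying Lemma \ref{le:basic} to the restriction of $u$ to one of the $2k$ sectors, extended by zero, we get the first inequality in \eqref{eq:sym}.

The Poincar\'e inequality on arcs of angle $\pi/k$ gives $k^2\ird u^2|y|^{-2}\,dy\le K$. Setting $\ell=\sqrt{M/K}$, we deduce from Jensen's inequality that
\begin{equation}\label{eq:jensen}
\frac1M\ird\log|y|\,u^2\,dy\ge-\frac12\log\Big(\frac1M\ird\frac{u^2}{|y|^2}\,dy\Big)\ge\log(k\ell).
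\end{equation}

Fix $x\ne0$, put $n=2k$, and let $x_1,\dots,x_n$ be the images of $x$ under the rotations by multiples of $\pi/k$. Let $d(y)=\min_j|x_j-y|$. Given $y\ne0$, order the angles that the points $x_j$ make with $y$ as $0\le\vartheta_0\le\dots\le\vartheta_{n-1}\le\pi$. An arc of length $2\vartheta_i$ contains $i+1$ of the $n$ equally spaced directions, so $\vartheta_i\ge i\pi/n$. The distance from $y$ to the corresponding point is therefore at least $|y|\sin(\min\{\vartheta_i,\pi/2\})\ge i|y|/n$. Since $\prod_{i=1}^{n-1}(i/n)\ge e^{-n}$, we get
\begin{equation}\label{eq:average}
\frac1n\sum_{j=1}^n\log|x_j-y|\ge\frac{n-1}n\log|y|+\frac1n\log d(y)-1.
\end{equation}
Next, $\|\log_+(\ell/d)\|_2^2\le n\|\log_+(\ell/|\cdot|)\|_2^2=\pi k\ell^2$. By H\"older's inequality and \eqref{eq:L4},
\begin{equation}\label{eq:near}
\frac1M\ird\log d(y)\,u^2\,dy\ge\log\ell-\frac{\|\log_+(\ell/d)\|_2\,\|u\|_4^2}M\ge\log\ell-\sqrt k.
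\end{equation}
As $\phi_u(x)=\phi_u(x_j)$ for all $j$, inequalities \eqref{eq:jensen}--\eqref{eq:near} give
\[
\frac{2\pi}M\phi_u(x)\ge\log(k\ell)-\frac{\log k+\sqrt k}{2k}-1\ge\log(k\ell)-2.
\]
Integrating against $u^2$ completes the proof of \eqref{eq:sym}.

Finally, the inequality $\log\xi\ge-\frac12\xi^{-2}$ with $\xi=k^2M/(e^5K)$, and Young's inequality, give
\[
\frac q4V_0\ge\frac{qM^2}{16\pi}-\frac{C_1q}{k^4}K^2,\qquad
\frac Pp\le\frac M2\Big(\frac Kk\Big)^{\a/2}\le\frac{qM^2}{16\pi}+\frac\pi{qk^\a}K^\a .
\]
Together they imply \eqref{eq:key}.
\end{proof}

To study $\cM$ it is convenient to use the ratios
\[
\kappa=\frac KM,\qquad\beta=\frac{2N}M=\frac{qM}{4\pi},\qquad\zeta=\frac2p\,\frac PM .
\]
By Lemma \ref{le:basic}, every $u\in\cM$ satisfies $2\kappa\le(1+\a)\zeta-1+\beta(\frac12+\log\kappa)$. The inequality $\log t\le t-1$ with $t=e^{-1/2}\kappa/\beta$ bounds the last term by $e^{-1/2}\kappa+\beta\log\beta$. Using also the bound for $P$ in Lemma \ref{le:basic}, we have on $\cM$
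\begin{align}
(2-e^{-1/2})\,\kappa&\le(1+\a)\zeta-1+\beta\log\beta,\label{eq:M1}\\
\Big(1+\frac\a2\Big)\zeta&\le\Big(\frac{4\kappa\beta}q\Big)^{\a/2}.\label{eq:M2}
\end{align}

We close the section with a compactness result in the spirit of \cite{CW,DW}.

\begin{lemma}\label{le:compact}
Let $q>0$ and let $(u_n)\subset\cM$ satisfy $\sup_nI_q(u_n)<\infty$. Then, up to translations and to a subsequence, $u_n\rightharpoonup u\ne0$ in $X$. If all the $u_n$ are solutions, the convergence is strong. In particular, \eqref{P} has a ground state whenever it has a nontrivial solution.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $q$. By \eqref{eq:M2} and Young's inequality, $2\zeta\le\frac\kappa2+C\beta^{\a/(2-\a)}$. Then \eqref{eq:M1} and \eqref{eq:M2} give
\[
\kappa\le C(1+\beta\log_+\beta),\qquad\zeta\le C(\beta+\beta^2\log_+\beta)^{\a/2}\qquad\hbox{on }\cM.
\]
If $\beta\to0$, then $\zeta\to0$ and the right-hand side of \eqref{eq:M1} tends to $-1$, which is impossible. If $\beta\to\infty$, then $\zeta=o(\beta)$ and, by \eqref{eq:energy},
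\[
I_q=\frac{\pi\beta}q\Big(1+\frac\beta2-(1-\a)\zeta\Big)\to+\infty .
\]
So $(u_n)$ is bounded in $H^1(\R^2)$ and $\inf_nM(u_n)>0$. Since $J(u_n)=0$, the sequence $V_0(u_n)$ is bounded, and hence so is $V_1(u_n)$. By the definition of $V_1$, there are points $y_n$ with
\[
\ird\log(1+|x-y_n|)\,u_n^2\,dx\le\frac{2\pi V_1(u_n)}{M(u_n)} .
\]
After translating by $y_n$ the sequence is bounded in $X$, and its weak limit $u$ is nonzero by the compact embedding in $L^2(\R^2)$.

If the $u_n$ are solutions, then \eqref{eq:phi} and the compact embeddings give
\[
0=\langle I_q'(u_n),u_n-u\rangle=\|\nabla(u_n-u)\|_2^2+\frac{qM(u_n)}{2\pi}\ird\log(1+|x|)(u_n-u)^2\,dx+o_n(1).
\]
Hence $u_n\to u$ in $X$. The last claim follows by taking solutions with $I_q(u_n)\to c_g$.
\end{proof}

\section{Ground states of \eqref{P} for strong coupling}\label{sec3}

\subsection{Nonexistence of degenerate points and of minima along the scaling}

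For $p\ge3$ the inequality below is trivial. For $p<3$ it depends on the size of $q$.

\begin{proposition}\label{pr:nonex}
If $q\ge\a^2$, then $\frac{2(1-\a^2)}pP<M+2N$ for every $u\in\cM$.
\end{proposition}

\begin{proof}
Suppose that some $u\in\cM$ violates the inequality, that is,
\begin{equation}\label{eq:contra}
(1-\a^2)\zeta\ge1+\beta .
\end{equation}
Then $\zeta>1$ and $\beta<(1-\a^2)\zeta$. Put $E=\zeta^{1/\a}$.

We first bound $\kappa$. By concavity $\zeta\le1-\a+\a E$, so $(1+\a)\zeta-1\le\a(1+\a)E$. Moreover
\[
\beta\log\beta\le(1-\a^2)\,\zeta\log\zeta=\a(1+\a)E\,\frac{\log E^{1-\a}}{E^{1-\a}}\le\frac{\a(1+\a)}eE.
\]
Since $1+e^{-1}<1.37<2-e^{-1/2}$, inequality \eqref{eq:M1} yields
\begin{equation}\label{eq:kappa}
\kappa\le\a(1+\a)E.
\end{equation}

Next we bound $\beta$. The weighted inequality between arithmetic and geometric means gives $1+\beta\ge(1-\a)^{\a-1}(\beta/\a)^\a$. Also $(1-\a)^{2-\a}\le e^{-2\a}$, because $\log t\ge2\frac{t-1}{t+1}$ for $t=\frac1{1-\a}\ge1$. So \eqref{eq:contra} implies $(\beta/\a)^\a\le(1+\a)e^{-2\a}\zeta$, that is,
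\begin{equation}\label{eq:beta}
\beta\le\a e^{-2}(1+\a)^{1/\a}E.
\end{equation}

For $0<\a<1$ we have $(1+\frac\a2)^{2/\a}\ge\frac94$ and $(1+\a)^{1+1/\a}\le4$. Inserting \eqref{eq:kappa} and \eqref{eq:beta} in \eqref{eq:M2}, we get
\[
\frac94E^2\le\frac{4\kappa\beta}q\le\frac{16\a^2}{e^2q}E^2.
\]
As $9e^2>64$, this forces $q<\a^2$, a contradiction.
\end{proof}

\subsection{Sign, symmetry and minimax characterization}

With Proposition \ref{pr:nonex} in hand, minimization on $\cM$ works as it does in \cite{Ruiz,DW}.

\begin{theorem}\label{th:strong}
Let $2<p<3$ and $q\ge(p-2)^2$. Then \eqref{P} has a ground state, and
\[
c_g=c_\cM=c_{mm}=c_{mp}>0.
\]
The ground states are exactly the minimizers of $I_q$ on $\cM$. Each of them is either positive or negative, and is radial about some point.
\end{theorem}

\begin{proof}
For $u\ne0$ consider
\[
g(s)=\frac{J(u_s)}{s^2}=2K+qV_0-N-2N\log s+\frac Ms-\frac{2(1+\a)}pPs^{\a-1}.
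\]
It tends to $+\infty$ as $s\to0$ and to $-\infty$ as $s\to\infty$. Moreover
\[
s^3g'(s)=\frac{2(1-\a^2)}pP(u_s)-M(u_s)-2N(u_s),
\]
which is negative at every zero of $g$ by Proposition \ref{pr:nonex}. Hence $g$ has exactly one zero $s(u)$. The function $s\mapsto I_q(u_s)$ increases from $0$ on $(0,s(u)]$ and then decreases to $-\infty$. It follows that $c_\cM=c_{mm}\ge c_{mp}$, and that $I_q(u)<0$ implies $J(u)<0$.

Let $\gamma\in\Gamma$. By \eqref{eq:small}, $J\circ\gamma$ is positive just after the last time at which $\gamma$ vanishes, while $J(\gamma(1))<0$. So $\gamma$ meets $\cM$, and we conclude that $c_\cM=c_{mm}=c_{mp}>0$.

Take a minimizing sequence $(u_n)\subset\cM$. By Lemma \ref{le:compact} we may assume that $u_n\rightharpoonup v\ne0$ in $X$. For every $s>0$,
\[
I_q(v_s)\le\liminf_nI_q((u_n)_s)\le\lim_nI_q(u_n)=c_\cM,
\]
so $v_{s(v)}$ is a minimizer on $\cM$.

Now let $u$ be any minimizer on $\cM$. To show that it is a solution we argue as in \cite{SW}. Fix $\varphi\in X$ and, for small $t>0$, put $\sigma=s(u+t\varphi)$. Since $J$ is continuous and $J(u_s)$ changes sign at $s=1$, we have $\sigma\to1$ as $t\to0$. From $I_q(u_\sigma)\le c_\cM\le I_q(u_\sigma+t\varphi_\sigma)$ and the mean value theorem,
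\[
0\le\frac{I_q(u_\sigma+t\varphi_\sigma)-I_q(u_\sigma)}t\longrightarrow\langle I_q'(u),\varphi\rangle .
\]
As $\varphi$ is arbitrary, $I_q'(u)=0$. Since all nontrivial solutions lie in $\cM$, we get $c_g=c_\cM$, and ground states and minimizers coincide.

If $u$ is a minimizer, so is $|u|$. Then $|u|$ is a nonnegative solution, hence positive. Therefore $u$ has constant sign, and it is radial about some point by \eqref{eq:CW}.
\end{proof}

\section{Ground states of \eqref{P} for weak coupling}\label{sec4}

The aim of this section is the following result.

\begin{theorem}\label{th:weak}
Let $2<p<3$. There exist $q_0,c,C>0$ such that, for every $q\in(0,q_0)$, problem \eqref{P} has a ground state and
\[
-C\,q^{-\frac1{3-p}}\le c_g\le-c\,q^{-\frac{p+2}{10-3p}}<0<c_{mp}.
\]
No ground state is radial about any point, and every ground state changes sign.
\end{theorem}

We bound from below the energy of radial solutions, and then construct a solution lying under that bound. Observe first that, by \eqref{eq:energy}, a nontrivial solution with $I_q(u)\le0$ satisfies $M+N\le\frac{2(1-\a)}pP$. Together with \eqref{eq:NP} and \eqref{eq:energy}, this gives
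\begin{equation}\label{eq:neg}
N\le P,\qquad qV_0\ge\frac{2\a}pP\ge\frac\a2P,\qquad K\le P,\qquad I_q(u)\ge-P .
\end{equation}

\subsection{A lower bound for radial solutions}

\begin{proposition}\label{pr:radial}
There exists $C>0$ such that, for $0<q\le1$, every radial solution of \eqref{P} satisfies $I_q(u)\ge-Cq^{-\frac p{4-p}}$.
\end{proposition}

\begin{proof}
We may assume that $u\ne0$ and $I_q(u)\le0$. Put $\mu=P/M$. By \eqref{eq:neg},
\begin{equation}\label{eq:mu}
qM\le8\pi\mu,\qquad K\le\mu M .
\end{equation}
We shall find $\mu_0$, depending only on $p$, such that
\begin{equation}\label{eq:claim}
M\ge c\,\mu^{2/\a}\qquad\hbox{whenever }\mu\ge\mu_0 .
\end{equation}
This is enough. Indeed, if $\mu<\mu_0$, then $P=\mu M\le8\pi\mu_0^2/q$. If $\mu\ge\mu_0$, then $qM\le CM^{\a/2}$, so that $M\le Cq^{-2/(4-p)}$ and $P=\mu M\le CM^{p/2}$. In both cases $P\le Cq^{-p/(4-p)}$, and $I_q(u)\ge-P$.

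\vskip 0.1cm
\emph{Step 1: the largest radius.} Let $W=1+q\phi_u$. By Newton's theorem,
\[
\phi_u(r)=\frac1{2\pi}\ird\log\max\{r,|y|\}\,u^2(y)\,dy.
\]
Hence
\[
0\le rW'(r)\le\frac{qM}{2\pi}\le4\mu,\qquad W(r)\ge\frac{qM}{2\pi}\log r,\qquad V_0\le\frac M\pi\ird\log_+|x|\,u^2\,dx .
\]
The last two inequalities and \eqref{eq:neg} give $\int_{|x|>1}Wu^2\,dx\ge\frac12qV_0\ge\frac\a4\mu M$. So, if $R$ is the smallest $r\ge1$ with $W(r)\ge\frac\a8\mu$, we have
\begin{equation}\label{eq:outer}
\int_{|x|>R}Wu^2\,dx\ge\frac\a8\mu M .
\end{equation}
Let $\delta=1-e^{-\a/128}\in(0,\frac12)$. The bound on $W'$ shows that
\begin{equation}\label{eq:slow}
W((1-\delta)r)\ge W(r)-\frac\a{32}\mu\qquad\hbox{for all }r>0.
\end{equation}
In particular $W\ge\frac\a{16}\mu$ on $[(1-\delta)R,\infty)$. Consider the compact set
\[
A=\{r\ge(1-\delta)R;\ |u(r)|^\a\ge W(r)/4\}.
\]

Suppose that $A$ is empty. Take a radial Lipschitz function $\eta$ with $\eta=0$ for $r\le(1-\delta)R$, $\eta=1$ for $r\ge R$ and $|\nabla\eta|\le1/\delta$. Testing the equation with $\eta^2u$ we get
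\[
\frac34\int_{|x|>R}Wu^2\,dx\le\ird|\nabla(\eta u)|^2\,dx+\ird(W-|u|^\a)\eta^2u^2\,dx=\ird|\nabla\eta|^2u^2\,dx\le\frac M{\delta^2}.
\]
This contradicts \eqref{eq:outer} if $\mu_0$ is large. Thus $A\neq\emptyset$, and we set $\rho=\max A$ and $\lambda=W(\rho)$. By continuity and by \eqref{eq:slow},
\begin{equation}\label{eq:rho}
\rho\ge\frac12,\qquad\lambda\ge\frac\a{16}\mu,\qquad|u(\rho)|^\a=\frac\lambda4,\qquad W\ge\frac\lambda2\ \hbox{ on }[(1-\delta)\rho,\rho].
\end{equation}

\vskip 0.1cm
\emph{Step 2: the solution fills an annulus inside $\rho$.} Define
\[
v(t)=\lambda^{-1/\a}u(t/\sqrt\lambda),\qquad w(t)=\lambda^{-1}W(t/\sqrt\lambda),\qquad T=\rho\sqrt\lambda,\qquad\sigma=4^{-1/\a},
\]
and let $L=((1-\delta)T,T)$. By \eqref{eq:rho}, $|v(T)|=\sigma$, $w\ge\frac12$ on $L$, and $T$ is as large as we wish if $\mu_0$ is large. We claim that
\begin{equation}\label{eq:fill}
\int_L(v'^2+v^2)\,dt\ge cT.
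\end{equation}

Since $v''+v'/t=wv-|v|^\a v$, the function $H=v'^2-wv^2+\frac2p|v|^p$ satisfies $H'=-\frac2tv'^2-w'v^2\le-\frac2tv'^2$. It tends to zero at infinity and $v$ is not constant on $(T,\infty)$. Therefore
\begin{equation}\label{eq:H}
H(t)>\frac2T\int_t^Tv'^2\qquad\hbox{for }0<t\le T.
\end{equation}
At the points of $\overline L$ where $|v|\le\sigma$ we have
\begin{equation}\label{eq:speed}
v'^2=H+v^2\Big(w-\frac2p|v|^\a\Big)\ge H+\frac{v^2}4>0.
\end{equation}
Hence $\{t\in L;\ |v(t)|<\sigma\}$ consists of finitely many intervals $L_1,\dots,L_n$, numbered from right to left, and $v$ is strictly monotone on each of them. We have $|v|=\sigma$ at all their endpoints, except possibly the left endpoint of $L_n$.

By \eqref{eq:speed}, a monotone passage of $|v|$ between $\sigma/2$ and $\sigma$ contributes at least $\int_{\sigma/2}^\sigma\frac\xi2\,d\xi=\frac3{16}\sigma^2$ to $\int v'^2$. Each of $L_1,\dots,L_{n-1}$ contains such a passage, so
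\begin{equation}\label{eq:count}
\int_Lv'^2\,dt\ge\frac3{16}\sigma^2(n-1).
\end{equation}
If $t\in L_j$ and $|v(t)|\le\sigma/2$, then $(t,T)$ contains at least $j$ passages, and \eqref{eq:H} and \eqref{eq:speed} give $v'(t)^2\ge\frac38\sigma^2j/T$. At the other points of $L_j$ we have $|v'|\ge\sigma/4$. The total variation of $v$ on $L_j$ is at most $2\sigma$. Thus $|L_j|\le8+4\sqrt{T/j}$, and
\[
\sum_{j=1}^n|L_j|\le8n+8\sqrt{nT}.
\]
If this sum is smaller than $\delta T/2$, then $|v|\ge\sigma$ on half of $L$, and \eqref{eq:fill} holds. Otherwise $n\ge cT$, and \eqref{eq:fill} follows from \eqref{eq:count} because $T$ is large.

\vskip 0.1cm
\emph{Step 3: conclusion.} Scaling back and using \eqref{eq:fill} and \eqref{eq:rho}, we find
\[
K+\lambda M\ge2\pi\lambda^{2/\a}\int_L(v'^2+v^2)\,t\,dt\ge c\lambda^{2/\a}T^2\ge c\lambda^{1+2/\a}.
\]
By \eqref{eq:mu} and \eqref{eq:rho}, $K\le C\lambda M$. Hence $M\ge c\lambda^{2/\a}\ge c\mu^{2/\a}$, which is \eqref{eq:claim}.
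\end{proof}

\subsection{Solutions at negative levels by local minimization}

The functional $I_q$ is unbounded from below on every $\tilde X_k$. However, if $k$ is tuned to $q$, estimate \eqref{eq:key} provides a barrier enclosing a negative minimum.

\begin{proposition}\label{pr:ring}
There exist $q_1,c>0$ such that, for every $q\in(0,q_1)$, problem \eqref{P} has a solution $u\in\tilde X_k$, for some $k=k(q)$, with $I_q(u)\le-cq^{-\frac{p+2}{10-3p}}$.
\end{proposition}

\begin{proof}
For $k\ge1$ set
\[
\Lambda=k^{\frac4\a+1},\qquad\tau=qk^{\frac4\a-3}.
\]
If $u\in\tilde X_k$ and $K=y\Lambda$, then \eqref{eq:key} reads
\begin{equation}\label{eq:barrier}
I_q(u)\ge\frac M2+\Lambda\Big(\frac y2-C_1\tau y^2-\frac\pi\tau y^\a\Big).
\end{equation}
At $y_0=(4C_1\tau)^{-1}$ the bracket equals $\frac{y_0}4(1-16\pi C_1y_0^\a)$. This is nonnegative for $\tau\ge\tau_0$, where $\tau_0$ depends only on $p$. For $q<\tau_0$, let $k$ be the smallest integer for which $\tau\ge\tau_0$. Then
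\begin{equation}\label{eq:tau}
\tau_0\le\tau\le\tau_1:=2^{\frac4\a-3}\tau_0,\qquad\Lambda\ge(\tau_0/q)^{\frac{4+\a}{4-3\a}}=(\tau_0/q)^{\frac{p+2}{10-3p}},
\end{equation}
and $k\to\infty$ as $q\to0$. The set
\[
\mathcal B=\{u\in\tilde X_k;\ K(u)\le y_0\Lambda\}
\]
is weakly closed. By \eqref{eq:barrier}, $I_q$ is bounded from below on $\mathcal B$, and $I_q\ge0$ where $K=y_0\Lambda$.

We now exhibit a point of $\mathcal B$ with negative energy. Fix $\chi\in C_c^\infty(0,1)\setminus\{0\}$. For $a\in(0,1)$ and $R\ge1$ define
\[
\psi(r,\theta)=a\,k^{2/\a}\,\chi\big(k(r/R-1)\big)\sin k\theta .
\]
This function belongs to $\tilde X_k$. It is supported in the annulus $R\le r\le R(1+1/k)$, whose area is comparable to $R^2/k$. A direct computation gives
\[
K(\psi)\le Ca^2\Lambda,\qquad M(\psi)\le Ca^2R^2k^{-2}\Lambda,\qquad P(\psi)\ge ca^pR^2\Lambda .
\]
Since $qk^{-4}\Lambda=\tau$ and the support has diameter at most $4R$,
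\[
qV_0(\psi)\le\frac{qM(\psi)^2}{2\pi}\log(4R)\le C\tau_1a^4R^4\log(4R)\,\Lambda .
\]
So there are constants $C_2>c_2>0$, depending only on $p$, such that $K(\psi)\le C_2a^2\Lambda$ and
\[
I_q(\psi)\le a^2\Lambda\Big(C_2+C_2\frac{R^2}{k^2}+C_2a^2R^4\log(4R)-c_2a^\a R^2\Big).
\]
Choose $R$ by $c_2a^\a R^2=C_2+3$. Then $a^2R^4$ is a constant multiple of $a^{2-2\a}$. Because $\a<1$, we can fix $a$, depending only on $p$, so small that
\[
C_2a^2R^4\log(4R)\le1\qquad\hbox{and}\qquad C_2a^2\le(4C_1\tau_1)^{-1}.
\]
Finally, take $q_1$ so small that $C_2R^2\le k^2$ for $q<q_1$. Then $\psi\in\mathcal B$ and $I_q(\psi)\le-a^2\Lambda$.

Fix $q<q_1$, and let $(u_n)$ be a minimizing sequence for $I_q$ on $\mathcal B$ with $I_q(u_n)\le-a^2\Lambda$. By \eqref{eq:barrier} it is bounded in $H^1(\R^2)$, and so $V_1(u_n)$ is bounded as well. By Lemma \ref{le:basic}, $I_q\ge-C'M$ on $\mathcal B$ for some $C'$ depending on $q$, whence $\inf_nM(u_n)>0$. The functions $u_n^2$ are even, and $\max\{|x-y|,|x+y|\}\ge|x|$. Therefore
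\[
4\pi V_1(u_n)\ge M(u_n)\ird\log(1+|x|)\,u_n^2\,dx ,
\]
and $(u_n)$ is bounded in $X$. By weak lower semicontinuity, $I_q$ attains its minimum on $\mathcal B$ at some $u$ with $I_q(u)\le-a^2\Lambda<0$. Then $K(u)<y_0\Lambda$, so $u$ is a local minimizer in $\tilde X_k$ and hence a solution. The energy bound follows from \eqref{eq:tau}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:weak}]
Let $q<\min\{1,q_1\}$. By Proposition \ref{pr:ring} and Lemma \ref{le:compact}, a ground state exists and $c_g\le-cq^{-\frac{p+2}{10-3p}}$. The inequality $c_{mp}>0$ comes from \eqref{eq:small}.

For a ground state $u$, Lemma \ref{le:basic} and \eqref{eq:neg} give $P\le MP^{\a/2}\le(8\pi P/q)^{1/2}P^{\a/2}$. Hence $c_g\ge-P\ge-(8\pi/q)^{\frac1{3-p}}$.

Now observe that
\[
\frac{p+2}{10-3p}-\frac p{4-p}=\frac{2(p-2)^2}{(10-3p)(4-p)}>0 .
\]
So, for $q$ small, $c_g$ lies strictly below the bound of Proposition \ref{pr:radial}. Since the problem is invariant under translations, no ground state is radial about any point. By \eqref{eq:CW}, no ground state has constant sign.
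\end{proof}

\begin{remark}
At $q=0$ the ground state energy is positive, while $c_g\to-\infty$ as $q\to0^+$. Thus, for $2<p<3$, the ground states of \eqref{P} are not perturbations of those of $-\Delta u+u=|u|^{p-2}u$.

Our results do not describe the ground states for $q_0\le q<(p-2)^2$, and we do not know whether a single value of $q$ separates the two behaviors. The exact growth rate of $|c_g|$ as $q\to0^+$ is also left open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AP} A. Azzollini, M.T.O. Pimenta, \emph{The 2-dimensional nonlinear Schr\"odinger-Maxwell system}, arXiv:2111.00055.

\bibitem{Beckner} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser-Trudinger inequality}, Ann. of Math. 138 (1993), 213--242.

\bibitem{BF} V. Benci, D. Fortunato, \emph{An eigenvalue problem for the Schr\"odinger-Maxwell equations}, Topol. Methods Nonlinear Anal. 11 (1998), 283--293.

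\bibitem{CL} E. Carlen, M. Loss, \emph{Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$}, Geom. Funct. Anal. 2 (1992), 90--104.

\bibitem{CJ} S. Cingolani, L. Jeanjean, \emph{Stationary waves with prescribed $L^2$-norm for the planar Schr\"odinger-Poisson system}, SIAM J. Math. Anal. 51 (2019), 3533--3568.

\bibitem{CW} S. Cingolani, T. Weth, \emph{On the planar Schr\"odinger-Poisson system}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 169--197.

\bibitem{DFJ} J. Dolbeault, R.L. Frank, L. Jeanjean, \emph{Logarithmic estimates for mean-field models in dimension two and the Schr\"odinger-Poisson system}, C. R. Math. Acad. Sci. Paris 359 (2021), 1279--1293.

\bibitem{DW} M. Du, T. Weth, \emph{Ground states and high energy solutions of the planar Schr\"odinger-Poisson system}, Nonlinearity 30 (2017), 3492--3515.

\bibitem{DX1} M. Du, J. Xu, \emph{On a class of planar Schr\"odinger-Poisson system with a bounded potential well}, arXiv:2312.07265.

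\bibitem{DX2} M. Du, J. Xu, \emph{Ground states of planar Schr\"odinger-Poisson systems with an unbounded potential}, arXiv:2402.08685.

\bibitem{Lieb} E.H. Lieb, \emph{Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation}, Stud. Appl. Math. 57 (1977), 93--105.

\bibitem{Palais} R.S. Palais, \emph{The principle of symmetric criticality}, Comm. Math. Phys. 69 (1979), 19--30.

\bibitem{Ruiz} D. Ruiz, \emph{The Schr\"odinger-Poisson equation under the effect of a nonlinear local term}, J. Funct. Anal. 237 (2006), 655--674.

\bibitem{Stubbe} J. Stubbe, \emph{Bound states of two-dimensional Schr\"odinger-Newton equations}, arXiv:0807.4059.

\bibitem{SW} A. Szulkin, T. Weth, \emph{Ground state solutions for some indefinite variational problems}, J. Funct. Anal. 257 (2009), 3802--3822.

\bibitem{Weissler} F.B. Weissler, \emph{Logarithmic Sobolev inequalities for the heat-diffusion semigroup}, Trans. Amer. Math. Soc. 237 (1978), 255--269.

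\end{thebibliography}

\end{document}
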